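\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mypara}[1]{\paragraph{\textbf{\emph{#1}}}}

\title{Optimal Halfspace Discrepancy and $\eps$-approximations\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\R^d$, with $d\ge 2$ fixed. The halfspace discrepancy of a coloring $\chi:P\to\{-1,+1\}$ is
$$\max_{\text{halfspace } h}\Big|\sum_{p\in P\cap h}\chi(p)\Big|.$$
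Matou\v{s}ek proved in 1995 that some coloring has discrepancy $O(n^{1/2-1/(2d)})$, which is optimal in the worst case. The known near-linear time algorithms miss this bound by a factor $\sqrt{\log n}$.

We give a randomized algorithm that attains the optimal bound in $n\log^{O(1)}n$ time. As a consequence, an $\eps$-approximation for halfspaces of the optimal size $O(\eps^{-2d/(d+1)})$ can be computed for any distribution in $O(1/\eps^2)$ time. This is also optimal, since $\Omega(1/\eps^2)$ samples must be drawn.
\end{abstract}

\section{Introduction}
A carefully chosen sample can be much smaller than a random sample of the same accuracy. The smallest known samples are built from colorings of low discrepancy, and computing these colorings has been far more expensive than sampling at random. We show that for halfspaces in a fixed dimension, samples of the optimal size can be had for the asymptotic cost of random sampling.

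\mypara{Discrepancy and $\eps$-approximations.}
A finite multiset $Q$ is an \emph{$\eps$-approximation} of a probability measure $\mu$ on $\R^d$ if every halfspace $h$ satisfies
$$\left|\frac{|Q\cap h|}{|Q|}-\mu(h)\right|\le\eps .$$
We identify a finite set with its uniform measure. With constant probability, a random sample of size $O(1/\eps^2)$ is an $\eps$-approximation~\cite{LLS01}. A smaller one is obtained by repeatedly coloring the points and keeping one color class. Matou\v{s}ek~\cite{Mat95} proved that any $n$ points have a coloring with halfspace discrepancy $O(n^{1/2-1/(2d)})$, which leads to size $O(\eps^{-2d/(d+1)})$. By Alexander's lower bound~\cite{Ale90}, both bounds are tight in the worst case; see also~\cite{Mat99}. Smirnov~\cite{Smi26} recently extended the planar upper bound to triangles.

\mypara{Algorithms for low discrepancy.}
Matou\v{s}ek's proof is not constructive. It can be carried out in polynomial time using the algorithm of Lovett and Meka~\cite{LM15}, which followed Bansal's work~\cite{Ban10}. Matheny and Phillips~\cite{MP18} work out the cost of this route to optimal $\eps$-approximations, and obtain an exponent of $1/\eps$ larger than $10$ already in the plane. General discrepancy algorithms have since become much faster, and Spencer's bound is now achieved in time nearly linear in the number of nonzero matrix entries~\cite{JSS23}. For halfspaces, however, the matrix is too large to read. There can be $\Theta(n^d)$ distinct ranges. After the usual reductions, about $n$ constraints with $n^{1-1/d}$ nonzero entries each remain. Merely evaluating one coloring exactly on $n$ halfspaces takes about $n^{2d/(d+1)}$ time with the best known range searching methods.

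The fast algorithms avoid looking at individual constraints. They compute a matching of low crossing number and color each pair at random~\cite{MWW93}. With Chan's partition trees~\cite{Cha12}, this takes $O(n\log n)$ time and gives discrepancy $O(n^{1/2-1/(2d)}\sqrt{\log n})$. Matheny and Phillips~\cite{MP18} construct $\eps$-approximations of size $O(\eps^{-2d/(d+1)}\log^{d/(d+1)}\frac1\eps)$ in $O(n+\frac1{\eps^2}\log\frac1\eps)$ time. The algorithms of Csik\'os and Mustafa~\cite{CM22,CM26} apply to abstract set systems, and for halfspaces they also lose a logarithmic factor.

\mypara{Our results.}
This leaves the question: \emph{can the optimal bounds be attained in near-linear time?} We show that they can, for every fixed $d\ge2$.
\begin{itemize}
\item For $n$ points in $\R^d$, we compute a coloring with halfspace discrepancy $O(n^{1/2-1/(2d)})$ in $n\log^{O(1)}n$ time, with high probability (Theorem~\ref{thm:color}).
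\item Within the same time bound, we compute an $\eps$-approximation of the points of size $O(\eps^{-2d/(d+1)})$ (Corollary~\ref{cor:finite}).
\item Given samples from any distribution on $\R^d$, we compute an $\eps$-approximation of size $O(\eps^{-2d/(d+1)})$ in $O(1/\eps^2)$ time (Theorem~\ref{thm:approx}). Both the size and the time are optimal up to constant factors.
\end{itemize}
The algorithms are Monte Carlo. They run on a real RAM with unit-cost square roots, exponentials, and uniform and Gaussian random numbers. Constants and exponents of logarithms depend on $d$, and we do not optimize them.

\mypara{Roadmap.}
Section~\ref{sec:tools} collects the geometric tools. Section~\ref{sec:surr} replaces each halfspace by a nearby set, chosen so that a subtree of the partition tree with $s$ points sees only about $s$ different constraints. Section~\ref{sec:sweep} uses this property to run a sequential balancing procedure without writing down the constraint matrix. Section~\ref{sec:color} combines $O(\log^2 n)$ runs of the procedure into a partial coloring, and then iterates. Section~\ref{sec:approx} constructs $\eps$-approximations.

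\section{Partition Trees and Cuttings}
\label{sec:tools}

\mypara{Conventions.}
Most of the paper describes one phase of the algorithm, which works on a set $X$ of $m$ points. We assume that $m$ is larger than a suitable constant, and write
$$\alpha=1-\tfrac1d,\qquad \kappa=m^{\alpha},\qquad \lambda=\lceil\log_2m\rceil .$$
The notation $\tO$ hides factors $\lambda^{O(1)}$. \emph{With high probability} means with probability $1-O(m^{-c})$, for any constant $c$ fixed in advance. A small perturbation of the points destroys no subset cut off by a halfspace. By symbolic perturbation we may therefore assume general position, even when the input is a multiset.

A parameter $a\in\R^d$ describes the \emph{lower halfspace} $\{p: p_d\le a_1p_1+\dots+a_{d-1}p_{d-1}+a_d\}$, and we identify the two. Each point $p$ has a dual hyperplane in parameter space, on which equality holds. Any subset of $X$ cut off by a halfspace is cut off by a lower halfspace, or is the complement of such a subset. There are $O(m^d)$ of these subsets.

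We will build finitely many subdivisions of parameter space. A lower halfspace is \emph{generic} if it lies on no cell boundary of these subdivisions and on no dual hyperplane. A subset cut off by a lower halfspace is cut off by an open set of them, and hence by a generic one. A halfspace \emph{splits} a set if it contains some but not all of its points.

\mypara{Partition trees.}
We use Chan's partition tree~\cite{Cha12}, in the form stated by Chan and Zheng~\cite[Theorem 3.4]{CZ23}, with the number of cells doubling from level to level.\footnote{In~\cite{CZ23} the first level has $\log^{\omega(1)}m$ cells. This condition absorbs an additive term $\log^{O(1)}m$ in Chan's crossing bound, so a sufficiently large fixed power suffices.}

\begin{lemma}[Chan]
\label{lem:tree}
Let $s_1>s_2>\dots>s_\ell=1$ be consecutive powers of two, with $m/s_1=\Theta(\lambda^{c})$ for a sufficiently large constant $c$. In $O(m\log m)$ time one can compute a rooted tree with sets $X_v\subseteq X$ at its nodes, such that the following holds with high probability.
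\begin{itemize}
\item The root carries $X$, and the sets at the children of $v$ partition $X_v$.
\item The root has $\tO(1)$ children, and every other node has $O(1)$ children.
\item At depth $i\ge1$ there are $O(m/s_i)$ nodes, each with at most $s_i$ points. A generic halfspace splits $O((m/s_i)^\alpha)$ of their sets.
\end{itemize}
\end{lemma}

Choose a depth at which $s_i$ is a constant, large enough that there are at most $m/2$ nodes. Within each of these nodes, pair the points arbitrarily, leaving at most one unmatched. This gives a matching $M$ with $|M|\ge m/4$, and a generic halfspace splits $O(\kappa)$ of its pairs. We write each pair as $e=(p_e,q_e)$.

\mypara{Cuttings.}
Chazelle's hierarchical cutting theorem~\cite{Cha93} says the following; see also~\cite{CZ23}. Given $N$ hyperplanes in $\R^d$ and an integer $J$ with $2^J\le N$, one can compute nested subdivisions $\Xi_0,\dots,\Xi_J$ of $\R^d$ into possibly unbounded simplices. The subdivision $\Xi_j$ has $O(2^{jd})$ cells, and the interior of each meets at most $N/2^j$ of the hyperplanes. The construction takes $O(N2^{J(d-1)})$ time. It lists the hyperplanes that meet each cell, and it supports point location in $O(J)$ time.

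From each cell $\sigma$ we choose a \emph{representative} $g_\sigma$, at random from a distribution with a density on the interior of $\sigma$. Almost surely all representatives are generic. As in~\cite{MP21}, we save time by cutting only a sample.

\begin{lemma}
\label{lem:cells}
Let $Y\subseteq X$ and $J\ge1$, and suppose that $\eta=2^{-J}|Y|\ge\lambda^2$. In $\tO(|Y|+2^{Jd})$ time one can compute nested subdivisions $\Xi_0,\dots,\Xi_J$ of parameter space, with $|\Xi_j|=O(2^{jd})$ and point location in $\tO(1)$ time, such that the following holds with high probability.
\begin{enumerate}
\item[(a)] Two generic halfspaces in the same cell of $\Xi_j$ differ on at most $5\cdot2^{-j}|Y|$ points of $Y$.
\item[(b)] For each representative $g$, and for $Z=Y\cap g$ and $Z=Y\setminus g$, we have an estimate $\nu(Z)$ with
\begin{equation}
\label{eq:sample}
\tfrac12(|Z|-\eta)\le\nu(Z)\le\tfrac12(3|Z|+\eta).
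\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put each point of $Y$ into a sample $S$ independently with probability $q=C\lambda/\eta\le1$, and define $\nu(Z)=|Z\cap S|/q$. By Bernstein's inequality, (\ref{eq:sample}) fails for a fixed $Z\subseteq Y$ with probability at most $2e^{-C\lambda/10}$. So for a large constant $C$, it holds with high probability for $Y$ and for all the $O(m^{2d})$ sets of the forms $Y\cap h$, $Y\setminus h$ and $Y\cap(h\sd h')$. In particular, $2^J\le|S|\le2q|Y|=\tO(2^J)$.

Apply Chazelle's theorem to the hyperplanes dual to $S$. If $h$ and $h'$ lie in one cell of $\Xi_j$, then $Z=Y\cap(h\sd h')$ contains at most $2^{-j}|S|$ sample points. Hence $|Z|\le2\nu(Z)+\eta\le5\cdot2^{-j}|Y|$, which is (a).

For (b), we compute $|S\cap g_\sigma|$ from the top down. The representatives of a cell and of its parent can differ only on points whose hyperplanes meet the parent. Scanning these lists takes $\sum_jO(2^{jd}\cdot2^{-j}|S|)=\tO(2^{Jd})$ time.
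\end{proof}

We use these two lemmas $\tO(m)$ times in a phase, and from now on we assume that all uses succeed.

\section{Surrogates for Halfspaces}
\label{sec:surr}
The coloring will be random enough to tolerate an error of $O(\kappa/\lambda^2)$ points in each range. We spend this allowance by rounding a halfspace at every node as it descends the partition tree. For points on a grid, similar recursive rounding underlies the fast approximate Radon transform~\cite{Bra98,GD96}.

There is one difficulty for general point sets. A rounded halfspace may split nodes that the original did not split, and Lemma~\ref{lem:tree} does not bound the number of such nodes accumulated over many roundings. We therefore round in such a way that these nodes increase the existing error only by a factor $1+O(1/\lambda)$.

\subsection{Rounding at One Node}
We call $\emptyset$ and $\R^d$ the \emph{trivial} halfspaces.

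\begin{lemma}
\label{lem:round}
Let $Y\subseteq X$ with $|Y|>\lambda^{13}$, and let $\delta=|Y|^\alpha/\lambda^3$. In $\tO(|Y|)$ time one can compute a list of $\tO(|Y|)$ generic or trivial halfspaces, and a map $g\mapsto\hat g$ into this list that can be evaluated in $\tO(1)$ time. For every generic or trivial $g$,
\begin{enumerate}
\item[(a)] $|Y\cap(g\sd\hat g)|\le\delta$, and
\item[(b)] $|Y\cap(h\sd\hat g)|\le(1+8/\lambda)\,|Y\cap(h\sd g)|$ for both trivial halfspaces $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cells} with $J$ chosen so that $5\eta\le\delta/\lambda<10\eta$. Since $\alpha\ge1/2$, we have $\eta\ge\lambda^2$. Also $2^{Jd}=O(\lambda^{4d}|Y|)$, which gives the bounds on time and size.

A trivial $g$ is mapped to itself. For generic $g$, let $g'$ be the representative of its cell in $\Xi_J$, and set
$$\hat g=\begin{cases}
\emptyset&\text{if }\nu(Y\cap g')\le\delta/4,\\
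\R^d&\text{if }\nu(Y\cap g')>\delta/4\text{ and }\nu(Y\setminus g')\le\delta/4,\\
g'&\text{otherwise.}
\end{cases}$$
The halfspaces $g$ and $g'$ differ on at most $5\eta\le\delta/\lambda$ points of $Y$. In the first two cases, (\ref{eq:sample}) shows that $g'$ and $\hat g$ differ on at most $\delta/2+\eta$ points. This proves (a).

For (b), let $f=|Y\cap(h\sd g)|$. If $\hat g=h$, there is nothing to prove. If $\hat g$ is the other trivial halfspace, then (a) gives $f\ge|Y|-\delta\ge\lambda\delta$, and rounding changes at most $\delta\le f/\lambda$ points. If $\hat g=g'$, then both estimates exceed $\delta/4$, so (\ref{eq:sample}) gives
$$f\ge\tfrac13(\delta/2-\eta)-5\eta\ge\delta/8 .$$
In this case rounding changes at most $\delta/\lambda\le8f/\lambda$ points.
\end{proof}

\subsection{Rounding Down the Tree}
Truncate every branch of the partition tree at its first node with at most $\lambda^{13}$ points. We call the resulting leaves \emph{clusters}. Each pair of $M$ lies within one cluster. Apply Lemma~\ref{lem:round} to $X_v$ for every internal node $v$ other than the root, and call the resulting map $\pi_v$. For a cluster $v$, let $\pi_v$ be the identity. The tree has depth $O(\lambda)$, so all this takes $\tO(m)$ time.

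Given a generic halfspace $h$, set $h_{\rm root}=h$, and set $h_u=\pi_u(h_v)$ whenever $u$ is a child of $v$. The \emph{surrogate} of $h$ is the set
$$\tilde h=\bigcup_{\text{clusters }u}(X_u\cap h_u).$$

\begin{lemma}
\label{lem:surr}
Every generic halfspace $h$ satisfies $|\tilde h\sd(X\cap h)|=O(\kappa/\lambda^2)$.
\end{lemma}

\begin{proof}
For a node $u$ with parent $v$, let
$$f_u=|X_u\cap(h\sd h_v)|\qquad\text{and}\qquad f'_u=|X_u\cap(h\sd h_u)|$$
be the errors before and after rounding, and let $f'_{\rm root}=0$. The values $f_u$ at the children of $v$ sum to $f'_v$.

If $u$ is a cluster, then $f'_u=f_u$. Otherwise, let $i$ be its depth. If $h$ splits $X_u$, then $f'_u\le f_u+s_i^\alpha/\lambda^3$ by Lemma~\ref{lem:round}(a). If it does not, then $h$ agrees on $X_u$ with a trivial halfspace, and $f'_u\le(1+8/\lambda)f_u$ by Lemma~\ref{lem:round}(b).

Let $\Phi_i$ be the sum of $f'_u$ over the nodes at depth $i$ and the clusters at smaller depths. Applying Lemma~\ref{lem:tree} to the original halfspace $h$ gives
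$$\Phi_i\le\Big(1+\frac8\lambda\Big)\Phi_{i-1}+O\big((m/s_i)^\alpha\big)\frac{s_i^\alpha}{\lambda^3}
=\Big(1+\frac8\lambda\Big)\Phi_{i-1}+O\Big(\frac{\kappa}{\lambda^3}\Big).$$
We have $\Phi_0=0$, and there are $O(\lambda)$ depths. The last value of $\Phi_i$ is $|\tilde h\sd(X\cap h)|$.
\end{proof}

\subsection{The Constraint Matrix}
We organize the constraints by chaining, as in~\cite{Mat95}. Let
$$j_0=\lceil\log_2(m/\kappa)\rceil,\qquad I=\lceil\log_2\lambda\rceil,$$
so that $\lambda^2\le4^I\le4\lambda^2$. Apply Lemma~\ref{lem:cells} with $Y=X$ and $J=j_0+2I$, which takes $\tO(m)$ time. For $0\le i\le I$, the \emph{rows of level $i$} are the cells of $\Xi_{j_0+2i}$. There are $O(4^{id}m)$ of them, and $\tO(m)$ rows in all. For a row $\sigma$ of level $i\ge1$, let $\sigma^*$ be the row of level $i-1$ that contains it.

For $Z\subseteq X$, define a vector $a(Z)\in\{-1,0,1\}^M$ by $a(Z)_e=\mathbf 1[p_e\in Z]-\mathbf 1[q_e\in Z]$. Considering one pair at a time shows that
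\begin{equation}
\label{eq:dist}
\|a(Z)-a(Z')\|^2\le2|Z\sd Z'|.
\end{equation}
Let $A$ be the matrix whose row $\sigma$ is $A_\sigma=a(\tilde g_\sigma)$. We never compute $A$ explicitly.

\begin{lemma}
\label{lem:matrix}
There is a value $B=O(\kappa)$ with the following properties.
\begin{enumerate}
\item[(a)] A row of level $0$ satisfies $\|A_\sigma\|^2\le B$.
\item[(b)] A row of level $i\ge1$ satisfies $\|A_\sigma-A_{\sigma^*}\|^2\le4^{-i}B$.
\item[(c)] For every lower halfspace $h$, some row satisfies $\|a(X\cap h)-A_\sigma\|^2\le4^{-I}B$.
\end{enumerate}
In particular, every row satisfies $\|A_\sigma\|^2\le4B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:surr}, passing to a surrogate changes $O(4^{-I}\kappa)$ points. Part (a) follows because $g_\sigma$ splits $O(\kappa)$ pairs. In (b), both $g_\sigma$ and $g_{\sigma^*}$ lie in $\sigma^*$, so they differ on at most $5\cdot4^{-(i-1)}\kappa$ points, and we apply (\ref{eq:dist}). In (c), we may take $h$ generic, and argue in the same way with the row of level $I$ that contains it. The last statement follows from (a), (b) and the triangle inequality.
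\end{proof}

\section{Balancing in One Sweep}
\label{sec:sweep}
We now generate one step of a random walk on $\R^M$. The step should move many pairs, and should have small variance on the rows to which we assign large weights.

Let $w_\sigma\ge0$ be weights on the rows, and put $\omega_\sigma=w_\sigma/B$. A pair $e$ is \emph{light} if $\sum_\sigma\omega_\sigma A_{\sigma e}^2\le1$. Since $\|A_\sigma\|^2\le4B$,
\begin{equation}
\label{eq:light}
\#\{\text{pairs that are not light}\}\le4\sum_\sigma w_\sigma .
\end{equation}
In a space with one coordinate for each pair and one for each row, define
$$\mathbf v_e=\big(\mathbf 1_e,\ (\sqrt{\omega_\sigma}A_{\sigma e})_\sigma\big),$$
where $\mathbf 1_e$ is the unit vector of $e$ in $\R^M$. A light pair has $\|\mathbf v_e\|^2\le2$.

A \emph{sweep} over a set $F$ of light pairs starts with a standard Gaussian vector $y$ in this space. It visits the pairs of $F$ in the left-to-right order of the clusters. At the pair $e$ it draws a uniform sign $s$, and with probability
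\begin{equation}
\label{eq:accept}
\min\big\{1,\ \exp\big(-s\ip{y}{\mathbf v_e}-\tfrac12\|\mathbf v_e\|^2\big)\big\}
\end{equation}
it sets $\xi_e=s$. Otherwise it sets $\xi_e=0$. It then replaces $y$ by $y+\xi_e\mathbf v_e$. For $e\notin F$ we set $\xi_e=0$.

This is the Metropolis rule. The idea of balancing vectors with a walk that preserves a Gaussian distribution is due to Liu, Sah and Sawhney~\cite{LSS22}, who built on~\cite{ALS21}. A walk that discards some of its steps is also used in~\cite{Smi26}.

We say that a random variable $U$ has \emph{proxy} $V$ if $\E e^{tU}\le e^{2t^2V}$ for all real $t$.

\begin{lemma}
\label{lem:sweep}
The vector $\xi$ has mean zero, and the following hold.
\begin{enumerate}
\item[(a)] $\Pr[\xi_e\ne0]\ge1/6$ for every $e\in F$.
\item[(b)] $\ip{u}{\xi}$ has proxy $\|u\|^2$ for every $u\in\R^M$.
\item[(c)] $\ip{A_\sigma}{\xi}$ has proxy $B/w_\sigma$ for every row with $w_\sigma>0$.
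\end{enumerate}
\end{lemma}

\begin{proof}
With probability at least $1/2$ we have $s\ip{y}{\mathbf v_e}\le0$, and then (\ref{eq:accept}) is at least $1/e$. This gives (a).

Let $\varphi$ be the standard Gaussian density. The quantity (\ref{eq:accept}) equals $\min\{1,\varphi(y+s\mathbf v_e)/\varphi(y)\}$. So the probability flows from $y$ to $y+\mathbf v_e$ and back both have density $\frac12\min\{\varphi(y),\varphi(y+\mathbf v_e)\}$, and each step preserves the Gaussian distribution. The initial state $y^0$ and the final state $y^1$ are therefore both standard Gaussian, and $y^1-y^0=\sum_e\xi_e\mathbf v_e$. This difference has mean zero. By the Cauchy--Schwarz inequality, every vector $z$ satisfies
$$\E e^{t\ip{z}{y^1-y^0}}\le\big(\E e^{2t\ip{z}{y^1}}\big)^{1/2}\big(\E e^{-2t\ip{z}{y^0}}\big)^{1/2}=e^{2t^2\|z\|^2}.$$
The pair coordinates of $y^1-y^0$ form the vector $\xi$, and its coordinate $\sigma$ is $\sqrt{\omega_\sigma}\ip{A_\sigma}{\xi}$. This gives (b) and (c).
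\end{proof}

\mypara{Fast implementation.}
Each decision in a sweep depends on all earlier ones, and updating $y$ directly would touch every nonzero entry of $A$. Instead, within a subtree we merge the rows that have been rounded to the same halfspace.

We give each node $v$ a list $C_v$ of halfspaces. At the root, the list has one entry $g_\sigma$ for each row. At any other internal node, it is the list from Lemma~\ref{lem:round}. A cluster uses the list of its parent. For each child $u$ of $v$, we tabulate the map $\pi_u:C_v\to C_u$. Every node has $\tO(1)$ children, so the lists and tables have total size $\tO(m)$ and are built in $\tO(m)$ time.

Following these maps from the root sends each row $\sigma$ to an entry $c_v(\sigma)\in C_v$. If the pair $e$ lies in $X_v$, then $A_{\sigma e}$ depends on $\sigma$ only through $c=c_v(\sigma)$, and we denote it by $A^v_{ce}$. At a cluster, this value is computed in constant time by testing $p_e$ and $q_e$ against $c$.

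Put $z_\sigma=\sqrt{\omega_\sigma}\,y_\sigma$. Then
\begin{equation}
\label{eq:inner}
\ip{y}{\mathbf v_e}=y_e+\sum_\sigma A_{\sigma e}z_\sigma,\qquad
\|\mathbf v_e\|^2=1+\sum_\sigma A_{\sigma e}^2\omega_\sigma,
\end{equation}
and processing $e$ adds $\omega_\sigma A_{\sigma e}\xi_e$ to $z_\sigma$. We call Algorithm~\ref{alg:sweep} at the root, with the arrays $(\omega_\sigma)$ and $(z_\sigma)$.

\begin{algorithm}[ht]
\caption{\label{alg:sweep}\textsc{Sweep}$(v,\omega_v,z_v)$ processes the pairs of $F$ that lie in $X_v$.}
\begin{algorithmic}[1]
\STATE Set $D_v(c):=0$ for all $c\in C_v$.
\IF{$v$ is a cluster}
\FOR{each pair $e\in F$ in $X_v$}
\STATE Choose $\xi_e$ by (\ref{eq:accept}), using $\ip{y}{\mathbf v_e}=y_e+\sum_cA^v_{ce}z_v(c)$ and $\|\mathbf v_e\|^2=1+\sum_c(A^v_{ce})^2\omega_v(c)$.
\STATE For all $c\in C_v$, add $A^v_{ce}\xi_e$ to $D_v(c)$, and add $\omega_v(c)A^v_{ce}\xi_e$ to $z_v(c)$.
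\ENDFOR
\ELSE
\FOR{each child $u$ of $v$, from left to right}
\STATE Form $\omega_u$ and $z_u$ by summing $\omega_v$ and $z_v$ over the fibers of $\pi_u$.
\STATE $D_u:=\textsc{Sweep}(u,\omega_u,z_u)$.
\STATE For all $c\in C_v$, add $D_u(\pi_u(c))$ to $D_v(c)$, and add $\omega_v(c)D_u(\pi_u(c))$ to $z_v(c)$.
\ENDFOR
\ENDIF
\STATE Return $D_v$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:fast}
The light pairs can be found, and a sweep can be performed exactly, in $\tO(m)$ time.
\end{lemma}

\begin{proof}
We maintain the following invariant. Whenever the call at $v$ is about to process a pair or a child,
$$\omega_v(c)=\sum_{\sigma:\,c_v(\sigma)=c}\omega_\sigma,\qquad
z_v(c)=\sum_{\sigma:\,c_v(\sigma)=c}z_\sigma,\qquad
D_v(c)=\sum_eA^v_{ce}\xi_e .$$
Here $z_\sigma$ is the current value in the direct sweep, and the last sum runs over the pairs of $X_v$ processed so far. The last identity also holds when the call returns.

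Summing over fibers passes the first two identities to a child. While the child $u$ is processed, a row with $c_v(\sigma)=c$ has $z_\sigma$ increased by $\omega_\sigma D_u(\pi_u(c))$. Summing over these rows gives exactly the update made after the recursive call. The update at a cluster is justified in the same way. By (\ref{eq:inner}), every $\xi_e$ is thus chosen with the correct probability.

An internal node $v$ spends $O(|C_v|+|C_u|)$ time on each child $u$. A cluster $v$ spends $O(\lambda^{13}|C_v|)$ time. The total is $\tO(m)$. To find the light pairs beforehand, we pass only the array $\omega$ down the tree.
\end{proof}

\section{Colorings of Optimal Discrepancy}
\label{sec:color}
We use the sweeps as steps of a random walk in the cube $[-1,1]^X$. The scheme follows Bansal~\cite{Ban10}, who reduces the variance of a constraint in stages as its discrepancy grows, and Lovett and Meka~\cite{LM15}. The sweep accepts weights on the rows $A_\sigma$, but not on their differences. We therefore constrain only the rows themselves, and use the differences only in the analysis.

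\subsection{Partial Colorings}
Let $L$ be an integer with $\lambda\le L\le5\lambda$, and let $x\in(-1,1)^X$ have all its coordinates in $\frac1L\mathbb Z$. A pair is \emph{live} while both of its points have values in $(-1,1)$. For a large constant $K$ and $0\le i\le I$, define gaps and thresholds
$$\gamma_i=\frac{K\sqrt B}{(i+1)^2},\qquad b_i=\gamma_0+\dots+\gamma_i\le2K\sqrt B .$$
The vector $\zeta\in\R^M$ records how far each pair has moved. For $j\le i\le I$, a row $\sigma$ of level $j$ \emph{reaches stage $i$} when $|\ip{A_\sigma}{\zeta}|\ge b_i$ for the first time. A row has no stages below its level.

\begin{algorithm}[ht]
\caption{\label{alg:walk}One attempt at a partial coloring.}
\begin{algorithmic}[1]
\STATE Set $\zeta:=0$, and set $w_\sigma:=0$ for all rows.
\FOR{$T=192L^2$ rounds}
\STATE Let $F$ be the set of pairs that are live and light. Sweep over $F$ to obtain $\xi$.
\STATE For each pair $e$, add $\xi_e/L$ to $\zeta_e$ and to $x_{p_e}$, and subtract it from $x_{q_e}$.
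\STATE For each row $\sigma$ that has reached a stage, set $w_\sigma:=4^i$, where $i$ is its highest stage so far.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The sweep returns $A\xi$ as $D_{\rm root}$, so the values $\ip{A_\sigma}{\zeta}$ can be maintained, and Algorithm~\ref{alg:walk} takes $\tO(m)$ time. The coordinates of $x$ stay in $[-1,1]\cap\frac1L\mathbb Z$, and their sum does not change.

\begin{theorem}
\label{thm:partial}
In $\tO(m)$ time one can compute a vector $x'$ with coordinates in $[-1,1]\cap\frac1L\mathbb Z$ and with the same coordinate sum as $x$, such that the following holds with high probability. At least $m/8$ coordinates of $x'$ equal $\pm1$, and every halfspace $h$ satisfies
$$\Big|\sum_{p\in X\cap h}(x'_p-x_p)\Big|=O(\sqrt\kappa).$$
\end{theorem}

\begin{proof}
We first analyze one attempt. Suppose that $U_t$ is determined by the first $t$ rounds, and has proxy $V$ conditionally on the first $t-1$ rounds. The maximal inequality for the exponential supermartingale gives
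\begin{equation}
\label{eq:max}
\Pr\Big[\max_{t\le T}\Big|\frac1L\sum_{r\le t}U_r\Big|\ge\gamma\Big]
\le2\exp\Big(-\frac{\gamma^2L^2}{8VT}\Big)=2\exp\Big(-\frac{\gamma^2}{1536V}\Big).
\end{equation}

Let $G$ be the event that no single round changes any value $\ip{A_\sigma}{\zeta}$ by more than $\gamma_I/4$. By Lemma~\ref{lem:sweep}(b) and $\|A_\sigma\|^2\le4B$, a given row and round violate this with probability at most $2\exp(-K^2L^2/(512(I+1)^4))$. Since $L\ge\lambda$ and $I=O(\log\lambda)$, the event $G$ fails with probability $m^{-\omega(1)}$.

\begin{claim}
\label{clm:stage}
There is an absolute constant $c_0>0$ such that, for $0\le i\le I$ and every row $\sigma$ of level at most $i$,
$$\Pr[G\text{ holds and }\sigma\text{ reaches stage }i]\le\rho_i:=4\exp\big(-c_0K^24^i/(i+1)^4\big).$$
\end{claim}

\begin{proof}
For $i=0$, apply (\ref{eq:max}) with $V=B$ and $\gamma=\gamma_0$.

Let $i\ge1$. For a row $\tau$ of level at most $i-1$, let $H_\tau$ be the event that $G$ holds and that $|\ip{A_\tau}{\zeta}|\ge b_{i-1}+\gamma_i/2$ at some time. On this event $\tau$ reaches stage $i-1$, and at that moment $|\ip{A_\tau}{\zeta}|\le b_{i-1}+\gamma_i/4$. Its value must then move by a further $\gamma_i/4$, during rounds in which $w_\tau\ge4^{i-1}$. Let $U_t=\ip{A_\tau}{\xi}$ in the rounds after $\tau$ reaches stage $i-1$, and $U_t=0$ in the other rounds. Lemma~\ref{lem:sweep}(c) lets us apply (\ref{eq:max}) with $V=4^{-(i-1)}B$ and $\gamma=\gamma_i/4$. This gives $\Pr[H_\tau]\le\rho_i/2$ with $c_0=1/(64\cdot1536)$.

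If $\sigma$ has level less than $i$, the event in the claim implies $H_\sigma$. If $\sigma$ has level $i$, it implies that either $H_{\sigma^*}$ occurs, or $|\ip{A_\sigma-A_{\sigma^*}}{\zeta}|\ge\gamma_i/2$ at some time. By Lemmas~\ref{lem:matrix}(b) and~\ref{lem:sweep}(b), we can apply (\ref{eq:max}) to the latter event with $V=4^{-i}B$. Its probability is also at most $\rho_i/2$.
\end{proof}

\begin{claim}
\label{clm:error}
With probability $1-m^{-\omega(1)}$, the final vector $\zeta$ satisfies $|\ip{a(X\cap h)}{\zeta}|\le(2K+1)\sqrt B$ for all halfspaces $h$.
\end{claim}

\begin{proof}
Since $4^I\ge\lambda^2$, we have $\rho_I=m^{-\omega(1)}$. So with probability $1-m^{-\omega(1)}$ no row reaches stage $I$, and then $|\ip{A_\sigma}{\zeta}|\le2K\sqrt B$ for all rows.

For each of the $O(m^d)$ sets $X\cap h$ with $h$ a lower halfspace, fix a row $\sigma$ as in Lemma~\ref{lem:matrix}(c). By Lemma~\ref{lem:sweep}(b) and (\ref{eq:max}),
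$$\Pr\big[|\ip{a(X\cap h)-A_\sigma}{\zeta}|\ge\sqrt B\big]\le2\exp(-4^I/1536)=m^{-\omega(1)} .$$
A union bound proves the claim for lower halfspaces. The others follow from $a(X\setminus Z)=-a(Z)$.
\end{proof}

\begin{claim}
\label{clm:progress}
If $K$ is large enough, then with probability at least $1/2$, at most half of the pairs are live at the end.
\end{claim}

\begin{proof}
There are $O(4^{id}m)$ rows of level at most $i$. By Claim~\ref{clm:stage}, the final weights satisfy
$$\E\sum_\sigma w_\sigma\le\sum_{i=0}^IO(4^{id}m)\,4^i\rho_i+\tO(m)\Pr[G\text{ fails}].$$
The series $\sum_{i\ge0}4^{i(d+1)}\rho_i$ converges, and its sum tends to $0$ as $K\to\infty$. Since $|M|\ge m/4$, we can choose $K=K(d)$ so that the expectation is at most $|M|/32$. By (\ref{eq:light}), the expected number of pairs that are not light at the end is then at most $|M|/8$.

Let $F^*$ be the set of pairs that are live and light at the end. Weights never decrease, and a pair that is not live never moves again. Hence $F^*\subseteq F$ in every round. The vector $\zeta$ is a martingale with $|\zeta_e|\le2$, so Lemma~\ref{lem:sweep}(a) gives
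$$4|M|\ge\E\|\zeta\|^2\ge\frac{T}{6L^2}\,\E|F^*|=32\,\E|F^*| .$$
The expected number of live pairs is therefore at most $|M|/8+|M|/8$. Markov's inequality completes the proof.
\end{proof}

We run $O(\lambda)$ independent attempts from the same vector $x$, and output the first one after which at most half of the pairs are live. By Claim~\ref{clm:progress}, such an attempt exists with high probability. It leaves at least $|M|/2\ge m/8$ coordinates at $\pm1$. With high probability, the bound of Claim~\ref{clm:error} holds for all attempts simultaneously. Finally, $\sum_{p\in X\cap h}(x'_p-x_p)=\ip{a(X\cap h)}{\zeta}$ and $B=O(\kappa)$.
\end{proof}

\subsection{Full Colorings}

\begin{theorem}
\label{thm:color}
Fix $d\ge2$ and $c>0$. Given a multiset $P$ of $n$ points in $\R^d$, one can compute in $n\log^{O(1)}n$ time a coloring $\chi:P\to\{-1,+1\}$ such that, with probability $1-O(n^{-c})$,
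$$\Big|\sum_{p\in P}\chi(p)\Big|\le1\qquad\text{and}\qquad
\max_{\text{halfspace }h}\Big|\sum_{p\in P\cap h}\chi(p)\Big|=O\big(n^{1/2-1/(2d)}\big).$$
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Start with $x=0$ and fix $L=\lceil\log_2n\rceil$. While the set $X=\{p:|x_p|<1\}$ has more than $n^{1/4}$ points, apply Theorem~\ref{thm:partial} to it, building the structures of Sections~\ref{sec:tools}--\ref{sec:sweep} afresh. In this range we have $\lambda\le L\le5\lambda$, and high probability in $m$ is high probability in $n$.

Phase $k$, counted from $0$, has at most $(7/8)^kn$ points. So there are $O(\log n)$ phases, they take $n\log^{O(1)}n$ time, and their errors sum to $O(n^{\alpha/2})$.

At the end, $r\le n^{1/4}$ coordinates are still fractional. Since the sum of all coordinates is zero, the coordinates equal to $\pm1$ have a sum of absolute value at most $r$. We can therefore choose signs for the remaining points so that the total lies in $\{-1,0,1\}$. This adds at most $2n^{1/4}\le2n^{\alpha/2}$ to the discrepancy.
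\end{proof}

\section{Constructing $\eps$-approximations}
\label{sec:approx}

\mypara{Halving.}
Color a multiset of $N$ points by Theorem~\ref{thm:color}, and keep one color class. The size is halved, up to rounding, and the fraction of points in any halfspace changes by $O(N^{-(d+1)/(2d)})$. When we repeat this step, the running times decrease geometrically, while the bounds on the errors and on the failure probabilities increase geometrically. The time is thus dominated by the first step, and the other two quantities by the last step. We stop once the size falls below $C\eps^{-2d/(d+1)}$, for a large constant $C$.

\begin{corollary}
\label{cor:finite}
Given $n$ points in $\R^d$ and $0<\eps<1$, one can compute in $n\log^{O(1)}n$ time a subset of size $O(\eps^{-2d/(d+1)})$ that is an $\eps$-approximation with probability at least $0.99$.
\end{corollary}

\mypara{Removing the logarithms from the running time.}
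If we apply Corollary~\ref{cor:finite} to a sample of size $\Theta(1/\eps^2)$, the first halving steps take most of the time but cause very little of the error. We replace them by cheaper steps, and increase the work per point as the set shrinks, in the spirit of merge-and-reduce~\cite{CM96}.

We need two standard results. The first is Matou\v{s}ek's partition theorem~\cite{Mat92}. For $2\le r\le\sqrt N$, it divides $N$ points in $O(N\log r)$ time into $O(r)$ classes of $O(N/r)$ points, such that any halfspace splits $O(r^{1-1/d})$ classes. The second is Haussler's packing bound~\cite{Hau95}. For $0<\delta\le N$, there are $(2N/\delta)^{O(1)}$ halfspaces such that every halfspace differs from one of them on at most $\delta$ of the $N$ points.

\begin{lemma}
\label{lem:cheap}
Let $N$ be even and $2\le r\le\sqrt N$. In $O(N\log r)$ time one can choose half of $N$ given points so that the largest error over all halfspaces has expectation $O(r^{-1/(4d)}/\sqrt N)$.
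\end{lemma}

\begin{proof}
Pair the points within the classes of Matou\v{s}ek's partition, and pair the $O(r)$ remaining points arbitrarily. A halfspace splits at most $\theta N$ pairs, where $\theta\le1$ and $\theta=O(r^{-1/d})$. Keep one point of each pair, independently and uniformly at random.

Define the vectors $a(\cdot)$ for this matching as in Section~\ref{sec:surr}. The error on a range $Z$ is $|\ip{a(Z)}{s}|/N$, where $s$ is a uniform sign vector. The vectors $a(Z)$ have norm at most $\sqrt{\theta N}$. By (\ref{eq:dist}) and the packing bound, they are covered by $(4N/t^2)^{O(1)}$ balls of radius $t$. Dudley's entropy bound~\cite{Dud67} now gives
$$\E\max_Z|\ip{a(Z)}{s}|=O\Big(\int_0^{\sqrt{\theta N}}\sqrt{\log(4N/t^2)}\,dt\Big)
=O\big(\sqrt{\theta N\log(4/\theta)}\big)=O\big(\theta^{1/4}\sqrt N\big).\qedhere$$
\end{proof}

\begin{theorem}
\label{thm:approx}
Let $\mu$ be a probability measure on $\R^d$ from which independent samples can be drawn in constant time. In $O(1/\eps^2)$ time one can compute a multiset of $O(\eps^{-2d/(d+1)})$ sampled points that is an $\eps$-approximation of $\mu$ with probability at least $0.9$.
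\end{theorem}

\begin{proof}
Draw $N_0$ samples, where $N_0$ is the first power of two above $C/\eps^2$. For a large constant $C$, they form an $(\eps/3)$-approximation with probability at least $0.99$~\cite{LLS01}. If $\eps$ is bounded below by a constant we are done, so assume that it is small.

Let $n\log^{\beta}n$ bound the running time in Corollary~\ref{cor:finite}, and let $k=\lceil\beta\log_2\log_2N_0\rceil$. For $i=0,\dots,k-1$, apply Lemma~\ref{lem:cheap} to the current $N_i=2^{-i}N_0$ points with $r_i=2^{4d(i+1)}$. This is allowed because $r_i=\log^{O(1)}N_0$. These steps take time
$$\sum_iO\big(2^{-i}N_0(i+1)\big)=O(N_0).$$
The expected sum of their errors is $\sum_iO(2^{-i}/\sqrt{N_i})=O(1/\sqrt{N_0})$. For large $C$, Markov's inequality shows that this sum is at most $\eps/3$ with probability at least $0.99$.

At most $N_0/\log_2^\beta N_0$ points remain. Applying Corollary~\ref{cor:finite} to them with error $\eps/3$ takes $O(N_0)$ time. The three errors add up to at most $\eps$.
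\end{proof}

No algorithm with sample access can be asymptotically faster. An $\eps$-approximation distinguishes the measures on two points with masses $(\frac12+2\eps,\frac12-2\eps)$ and $(\frac12-2\eps,\frac12+2\eps)$, and this requires $\Omega(1/\eps^2)$ samples. For a point set stored in an array, Theorem~\ref{thm:approx} removes the logarithmic factors from both the size and the running time in~\cite{MP18}.

\end{document}
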